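\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\stat}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\begin{document}

\title{Mobility edge of a spin-orbit coupled soliton in a random potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a Zeeman field $\Delta$ stops the ballistic motion of a
spin-orbit coupled bright soliton in a disordered Bose-Einstein condensate.
We take the narrow-soliton limit with spin-isotropic attraction, in a random
impurity potential that saturates at a height $U_+$. We prove that ballistic
motion sets in exactly at the energy $U_++\Delta/2$. Below this edge the mean
transmission of a sample of length $L$ is $O(1/L)$, the spreading is at most
diffusive, and almost every trajectory is recurrent. This holds for arbitrarily
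weak disorder and spin-orbit coupling $\alpha$, even when the energy exceeds every
peak of the potential. The field also helps a trapped soliton to escape: after a
quench the sharp limit on the barrier it can pass is $(\alpha^2+\Delta)/2$, which
is higher than previously predicted. Without cross-spin interaction the Zeeman
gain is at most $2\Delta^2/g^2$, where $g$ is the self-interaction constant.
\end{abstract}

\maketitle

\section{Introduction}

Synthetic spin-orbit coupling (SOC) ties the velocity of a Bose-Einstein
condensate to its pseudospin \cite{Lin}. An attractive condensate with SOC forms
bright solitons \cite{Achilleos,Xu}, whose spin precession drives their
center-of-mass motion \cite{Wen}. Mardonov \textit{et al.} \cite{Mardonov} placed
such a soliton in a random potential and found that a Zeeman field can either
localize or delocalize it. Their evidence was numerical, for one realization and
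finite times, together with an adiabatic estimate of the barrier sufficient to
reflect the soliton. Later work treated Rabi-driven motion \cite{Rabi},
inhomogeneous gauge and Rabi fields \cite{Kartashov,Sarkar}, and SOC gases in
disorder \cite{Yue}. To our knowledge, the long-time transport of the soliton in
the disorder ensemble has not been determined.

The difficulty is that the motion is deterministic and revisits the same frozen
disorder. For a spinless particle on a line, energy conservation decides the
matter: motion is bounded below the supremum of the potential and ballistic above
it \cite{Knauf}. With a second degree of freedom, recurrence has been proved for
chaotic billiard and Coulomb tubes \cite{Cristadoro,Knauf}. Fick's law has been
obtained for a lattice gas by counting crossing orbits \cite{Lefevere}.

In this paper we find the exact mobility edge of a narrow soliton, that is, the
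threshold of its ballistic motion, and prove an Ohmic upper bound on the transport
below it. No assumption of chaos or random phases is made. Self-retracing orbits
are known to trap particles in lattice Lorentz gases \cite{Webb}. We show that
\emph{nearly} self-retracing orbits send back a mean flux of at least
$\mathrm{const}\times T^2$ out of any transmitted flux $T$. We also replace the
reflection criterion of Ref.~\cite{Mardonov} by a sharp one.

\section{Narrow soliton in a random potential: model and equations of motion}

As in Ref.~\cite{Mardonov}, the spinor $\bm\psi$ has unit norm and obeys the
Gross-Pitaevskii equation (with unit mass and $\hbar=1$)
\begin{equation}
i\partial_t\bm\psi=\Big[\frac{\hat k^2}{2}+\alpha\sigma_z\hat k
+\frac{\Delta}{2}\sigma_x+U(x)+H^{\rm int}\Big]\bm\psi .
\label{GP}
\end{equation}
Here $\hat k=-i\partial_x$, and $H^{\rm int}$ is diagonal with entries
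$g|\psi_1|^2+\tilde g|\psi_2|^2$ and $g|\psi_2|^2+\tilde g|\psi_1|^2$. We take
$\alpha,\Delta>0$ and $g=-2\eta<0$. Except in Sec.~\ref{nocross}, $\tilde g=g$.

The random potential is
\begin{equation}
U(x)=\Phi\Big(\sum_j\kappa_j f(x-x_j)\Big).
\label{U}
\end{equation}
The $x_j$ form a Poisson process of constant density, and the $\kappa_j=\pm1$ are
independent fair signs. The profile $f$ is smooth, and $[0,1]$ is the smallest
interval containing its support. The smooth function $\Phi$ has $\Phi(0)=0$,
$\Phi'>0$ and range $(U_-,U_+)$. We write $\EE$ for the disorder average.

Reference \cite{Mardonov} uses a linear $\Phi$ and a Gaussian $f$. An infinite
sample then has arbitrarily high peaks, which confine a classical particle whatever
the value of $\Delta$. To separate the Zeeman effect from this mechanism we take
$U_\pm$ finite. The function $\Phi$ may still be linear on any prescribed bounded
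interval, and $U_+-U_-$ may be arbitrarily small.

The initial state is
\begin{equation}
\bm\psi(x,0)=\frac{\sqrt{\eta/2}}{\cosh\eta(x-X_0)}\,
e^{i(v_0-\alpha\sigma_z)(x-X_0)}\chi ,
\label{init}
\end{equation}
where $\chi$ is a unit spinor. The \emph{quench} of Ref.~\cite{Mardonov}, taken
here with the free soliton profile, corresponds to $\chi=(1,0)^{\rm T}$,
$v_0=\alpha$, and $X_0$ at a minimum of $U$.

A narrow soliton moves as a particle with position $X$, velocity $v$ and unit
spin $\bS$:
\begin{equation}
\begin{gathered}
\dot X=v,\qquad \dot v=-U'(X)+\alpha\Delta S_y,\\
\dot\bS=(\Delta,0,2\alpha v)\times\bS .
\end{gathered}
\label{ode}
\end{equation}
The initial data are $X_0$, $v_0$ and $\chi^\dagger\bm\sigma\chi$. The momentum
$k=v-\alpha S_z$ obeys $\dot k=-U'(X)$, and the energy
\begin{equation}
H=\frac{v^2}{2}+\frac{\Delta}{2}S_x+U(X)=E
\label{energy}
\end{equation}
is conserved.

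Without disorder, Eqs.~(\ref{ode}) are the narrow limit of the variational
equations of Wen \textit{et al.} \cite{Wen}. The ansatz of Ref.~\cite{Mardonov}
gives both components the same wave number, and so has $2\alpha k$ in place of
$2\alpha v$. The difference $2\alpha^2S_z$ survives as $\eta\to\infty$. We
therefore first verify Eqs.~(\ref{ode}), using the energy method for soliton
dynamics \cite{Bronski,Frohlich} and a Bogomolny-type square of the kind familiar
from self-dual solitons \cite{Jackiw}.

\stat{Proposition 1.} \textit{Let $U,U',U''$ be bounded, as they are in a finite
sample. There is a constant $C$, independent of $\eta\ge1$ and $t\ge0$, such that
the solution of Eqs.~(\ref{GP}), (\ref{init}) satisfies
\begin{equation}
|\langle x\rangle-X(t)|+|\langle\bm\sigma\rangle-\bS(t)|\le Ce^{Ct}/\eta .
\label{approx}
\end{equation}
At all times, every median $y$ of the density satisfies}
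\begin{equation}
U(y)\le E+\Delta/2+C/\eta .
\label{median}
\end{equation}

\step{Proof.} The field $u=e^{i\alpha\sigma_zx-i\alpha^2t/2}\bm\psi$ obeys
$i\partial_tu=(\hat k^2/2+V-2\eta\rho)u$, where $\rho=u^\dagger u$ and
\[
V=U+\tfrac{\Delta}{2}\,\mathbf n\cdot\bm\sigma,\qquad
\mathbf n(x)=(\cos2\alpha x,-\sin2\alpha x,0).
\]
The solution is global, conserves norm and energy, and has finite variance
\cite{Cazenave}. Put $M(x)=2\int_{-\infty}^x\rho-1$ and $R=u'+\eta Mu$. Since
$M'=2\rho$, integration by parts gives
\begin{equation}
\tfrac12\|u'\|^2-\eta\int\rho^2=\tfrac12\|R\|^2-\frac{\eta^2}{6},
\label{square}
\end{equation}
where $\|\cdot\|$ is the $L^2$ norm. Initially $R=iv_0u$. Hence at all times
\begin{equation}
\tfrac12\|R\|^2+\int u^\dagger Vu=E+O(1/\eta),
\label{cons}
\end{equation}
and $\|R\|\le q$ with $q$ independent of $\eta$ and $t$.

For a nondecreasing Lipschitz function $h$, integrating
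$h\,{\rm Re}\,u^\dagger R=h(\rho'/2+\eta M\rho)$ gives
\begin{multline}
\iint|h(x)-h(x')|\rho(x)\rho(x')\,dx\,dx'\\
=2\int hM\rho\le\frac{\sup h'+2q\|hu\|}{\eta}.
\label{conc}
\end{multline}
Let $h$ be $x-y$ clipped to $[-1,1]$. A median minimizes the mean absolute
deviation, so $\int|h|\rho\le(1+2q)/\eta$. Thus
$\langle U\rangle=U(y)+O(1/\eta)$, and Eq.~(\ref{cons}) gives Eq.~(\ref{median}).

Next take $h=x-\langle x\rangle$. The width $D=\|hu\|$ obeys
$D\dot D=\int h\,{\rm Im}\,u^\dagger R\le qD$, so $D\le D(0)+qt$.
Equation (\ref{conc}) and Jensen's inequality now give
\begin{equation}
\int|x-\langle x\rangle|\,\rho\,dx\le C(1+t)/\eta .
\label{width}
\end{equation}
Let $X$, $v$, $\mathbf s$ denote for the moment the averages of $x$, $\hat k$,
$\bm\sigma$ in the state $u$. The nonlinearity drops out of their Ehrenfest
equations. By Eq.~(\ref{width}) these read
\[
\dot X=v,\quad \dot v=-U'(X)-\tfrac{\Delta}{2}\mathbf n'(X)\cdot\mathbf s,\quad
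\dot{\mathbf s}=\Delta\,\mathbf n(X)\times\mathbf s,
\]
up to errors $O((1+t)/\eta)$. This system is Lipschitz for $|\mathbf s|\le1$, and
rotating $\mathbf s$ by $2\alpha X$ about the $z$ axis turns it into
Eqs.~(\ref{ode}). By Eq.~(\ref{width}) again, the rotated vector differs from the
spin $\langle\bm\sigma\rangle$ of $\bm\psi$ by $O((1+t)/\eta)$. Gronwall's
inequality gives Eq.~(\ref{approx}). $\square$

\section{Transport of the soliton}

\subsection{Suppression of ballistic motion by Zeeman field}

Fix $E$. The flow (\ref{ode}) preserves the measure
$d\mu=\delta(H-E)\,dX\,dv\,d\bS$, where $d\bS$ is the area on the Bloch sphere,
normalized to one. A right-moving state at a given position is specified by its
spin, and the flux of $\mu$ carried by a set $B$ of such spins equals its area
$|B|$. Orbits tangent to a given section $X={\rm const}$ form a null set. The flow
is reversed by
\begin{equation}
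\Theta:(X,v,S_x,S_y,S_z)\mapsto(X,-v,S_x,S_y,-S_z).
\end{equation}

A \emph{crossing} of $[a,b]$ is an orbit segment that runs from one end to the
other inside the interval. The \emph{transmission} $T(a,b)\le1$ is the flux of
rightward crossings. It can be measured at either end, so it cannot grow when the
interval is enlarged. By time reversal, leftward crossings have the same flux.

To describe spreading, we sample the disorder and the initial state with the
microcanonical law
\[
\PP(A)=Z^{-1}\,\EE\,\mu\big(A\cap\{0\le X(0)<1\}\big).
\]
The normalization $Z$ is finite because $\int d\bS/|v|$ is bounded uniformly in
$X$. Our main result is the following.

\stat{Theorem 1.} \textit{Consider Eqs.~(\ref{ode}) in the potential (\ref{U}),
with any $\alpha,\Delta>0$.}

\textit{(i) If $E<U_+-\Delta/2$, then almost surely every trajectory is bounded.}

\textit{(ii) If $U_+-\Delta/2\le E<U_++\Delta/2$, there is a finite length
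$\ell_*$ such that, for all $L,t>0$,
\begin{gather}
\EE\,T(0,L)\le\frac{\ell_*}{L},\label{ohm}\\
\PP\Big(\max_{0\le t'\le t}|X(t')-X(0)|\ge L\Big)\le\frac{8\ell_*t}{ZL^2}.
\label{diff}
\end{gather}
Almost surely $|X(t)|=O(\sqrt t\,\ln t)$, and the soliton returns arbitrarily
close to its initial state at arbitrarily late times.}

\textit{(iii) If $E\ge U_++\Delta/2$, then $T\equiv1$. Above this energy every
trajectory is ballistic.}

\medskip
Parts (i) and (iii) follow from Eq.~(\ref{energy}). In case (i), points with
$U>E+\Delta/2$ occur on both sides. In case (iii),
$v^2>2(E-U_+)-\Delta\ge0$.

Part (ii) does not follow from energy conservation, which leaves the whole line
accessible. Indeed, at $\alpha=0$ the component $S_x$ is conserved, and a fraction
$1/2+(E-U_+)/\Delta$ of the Bloch sphere crosses a sample of any length. An
arbitrarily weak SOC removes this ballistic fraction completely.

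The proof rests on one observation. Let $a<b<b'$, and let $B$ be the set of spins
with which crossings of $[a,b]$ arrive at $b$, so that $|B|=T(a,b)$. If a soliton
entering $[b,b']$ with spin $\bS$ is reflected back to $b$, let $J(\bS)$ be the
time reverse of its outgoing spin. When both $\bS$ and $J(\bS)$ lie in $B$, the
reflected soliton follows a reversed crossing all the way to $a$. Therefore
\begin{equation}
T(a,b')\le|B|-|B\cap J^{-1}B| .
\label{key}
\end{equation}
We have no control over the shape of $B$, so we need a lower bound on the mean
overlap that holds for all sets. We obtain it from three lemmas. The first adapts
Lobry's argument for the controllability of conservative flows \cite{Lobry}.

\stat{Lemma 1.} \textit{Let the soliton arrive at a point with $v>0$ and
$U\in I=(u_1,u_2)$. Let $O$ be a nonempty open subset of the cap
$\mathcal C=\{\bS:\Delta S_x<2(E-u_1)\}$. Then $U$ can be continued smoothly to the
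right, with values in $I$, so that $v$ stays positive until $\bS\in O$.}

\step{Proof.} Call $v>0$ admissible at $\bS$ if
$E-v^2/2-\Delta S_x/2\in I$. For $\bS\in\mathcal C$ these velocities form a
nonempty open interval. Given a smooth admissible $v(t)$, solve the spin equation,
set $\dot X=v$, and define $U(X(t))$ by Eq.~(\ref{energy}). Differentiation shows
that the result solves Eqs.~(\ref{ode}). We may thus use $v$ as a control. A jump
between admissible rules for $v$ can be replaced by a fast smooth convex
interpolation, with arbitrarily small effect on the spin.

Choose two smooth admissible rules $v=\nu_j(S_x)$ with $\nu_1<\nu_2$. If
$\mathcal C$ has a boundary, let both vanish there linearly in $S_x$. The vector
field $Y_j=(\Delta,0,2\alpha\nu_j)\times\bS$ preserves the measure $d\bS/\nu_j$ and
the function
\[
S_z+\frac{\Delta}{2\alpha}\int_{-1}^{S_x}\frac{ds}{\nu_j(s)} .
\]
This function diverges at the boundary. Hence $\mathcal C$ is exhausted by compact
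$Y_j$-invariant sets of finite measure.

Let $A\supset O$ be the open set of spins from which $O$ can be reached by
switching between $Y_1$ and $Y_2$. Each forward flow maps the complement of $A$
into itself. Because the flow preserves a finite measure on each of the compact
sets above, the complement is invariant up to a null set. The indicator $1_A$ is
therefore annihilated by $Y_1$ and $Y_2$ as a distribution.

Taking linear combinations, $1_A$ is annihilated by the generators of rotations
about $z$ and $x$, and hence by their commutator. Since $\mathcal C$ is connected,
$1_A$ is constant almost everywhere, and $A$ is dense.

Finally, $Y_1$ and $Y_2$ are independent where $S_y\ne0$. On the circle $S_y=0$ at
least one of them is transverse to it, because
$\dot S_y=2\alpha\nu_jS_x-\Delta S_z$. The set reachable from any spin thus has
interior points and meets $A$. So $A=\mathcal C$. $\square$

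\medskip
The second lemma realizes such designed potentials with impurities.

\stat{Lemma 2.} \textit{Let $\zeta_0,\zeta_1,\zeta_2$ be smooth on $[0,\ell]$ and
vanish near $0$. For any $m$, the family
$\zeta_0+\lambda_1\zeta_1+\lambda_2\zeta_2$, $|\lambda|\le1$, can be approximated
in $C^m$, jointly in $(x,\lambda)$, by finite sums
$\sum_j\kappa_jf(x-x_j(\lambda))$. The signs are fixed, and the positions
$x_j\in(0,\ell)$ are affine in $\lambda$.}

\step{Proof.} Suppose a distribution supported in $[0,\ell]$ annihilates $f'(x-a)$
for all $0<a<\ell$, and hence for all $a>0$. By the Titchmarsh-Lions theorem, the
convex hulls of compact supports add under convolution \cite{Hormander}. The
distribution is therefore supported at $0$ and annihilates each $\zeta_i$. By the
Hahn-Banach theorem, each $\zeta_i$ is a $C^m$ limit of finite combinations of the
$f'(x-a)$. It remains to use
\[
n\,[f(x-a+\beta/n)-f(x-a)]\to\beta f'(x-a)\quad(n\to\infty),
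\]
which holds with all derivatives, uniformly for bounded $\beta$. The left side
consists of $n$ positive and $n$ negative impurities. $\square$

\medskip
The mirror statement holds for functions vanishing near the right endpoint, with
impurities whose supports end before that point. Given their number and signs, the
impurities in an interval have independent uniform positions. Every neighborhood
of such a configuration therefore has positive probability.

\stat{Lemma 3.} \textit{Let $E$ be as in Theorem 1(ii), and let $K$ be a compact
subset of $\{\Delta S_x<2E\}$. Let $J$ refer to the interval $[0,\ell]$, with the
potential generated only by the impurities in $(0,\ell)$. There are $\ell,c>0$ such
that, for every measurable $B\subset K$,}
\begin{equation}
\EE\,|B\cap J^{-1}B|\ge c\,|B|^2 .
\label{overlap}
\end{equation}

\step{Proof.} It suffices to find, for each $\bS_0\in K$, a neighborhood $N$ and
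constants $\ell,c$ for which the left side is at least $c|B\cap N|^2$. Indeed, a
finite number $n$ of these neighborhoods cover $K$, and one of them has
$|B\cap N|\ge|B|/n$. Increasing $\ell$ only extends $J$.

\step{Step 1: a self-retracing orbit.} Choose a spin $\bS^*$ with $S^*_z=0$,
$S_y^*<0$ and $E-\Delta S^*_x/2\in(U_-,U_+)$. This is where $E<U_++\Delta/2$ is
used. Starting from a potential that vanishes near $0$, use Lemma 1 with
$I=(U_-,U_+)$ to steer $\bS_0$ close to $\bS^*$, with $S_z>0$.

Then switch to the rule $v=\alpha S_z$, which is admissible there. Now $k=0$, so
the potential is constant, and we continue it as a constant. Since
$\dot S_z=\Delta S_y<0$, the soliton reaches $v=S_z=0$ at a point $X_*$. This state
is fixed by $\Theta$, so the orbit retraces itself. Call this potential $W$, and
take $\ell>X_*$.

\step{Step 2: the form of $J$.} Near the turning point the surface $v=0$ is
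transverse to the flow, since $\dot v=\alpha\Delta S_y\neq0$. It has coordinates
$(X,k)$, in which $\Theta$ acts as $\Pi(X,k)=(X,-k)$. Let $G$ map the incoming
spins near $\bS_0$ to their turning points. For $W$ and all nearby potentials, $G$
is a local diffeomorphism and $J=G^{-1}\Pi G$.

We label incoming spins by their turning points $w$ in the potential $W$. Then $G$
is the identity for $W$, and $\bS_0$ has the label $w_0=(X_*,0)$. On the flat part
of $W$ the flux through $v=0$ is $|\dot v|\,\delta(H-E)\,dX\,d\bS\propto dX\,dk$,
because $d\bS\propto dS_x\,dS_z/|S_y|$. So the area of incoming spins is a constant
multiple of $dw$.

For a nearby potential write $(X,k)=G(w)$. Then
\begin{equation}
J(w)-w=-k\int_{-1}^{1}(\partial_kG^{-1})(X,sk)\,ds\equiv r\,\mathbf e_\theta .
\label{polar}
\end{equation}
The integral is a nonzero vector. We let $\mathbf e_\theta$ be its direction,
$\theta$ its polar angle, and $r$ its length times $-k$. Thus $r$ and $\theta$
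depend smoothly on $w$ and on the potential, even at $r=0$. For $W$ and $w=w_0$
they equal $0$ and $\pi/2$.

\step{Step 3: $r$ and $\theta$ can be varied independently.} While $v>0$, the spin
obeys
\[
\frac{d\bS}{dx}=2\nabla_{\bS}(\alpha S_z-v)\times\bS,\quad
v=\sqrt{2(E-U)-\Delta S_x}.
\]
This is a Hamiltonian flow on the sphere with $x$ as time. A perturbation
$\delta U$ adds $\delta U/v$ to its Hamiltonian. Let $\delta U$ be supported inside
the flat part of $W$, to the left of $X_*$. To first order,
\begin{gather*}
G(w)=w+c_0(\partial_kF,-\partial_XF),\\
F(X,k)=\int\delta U(x)\,\tau(X-x,k)\,dx,
\end{gather*}
with a constant $c_0\ne0$. Here $\tau(y,k)$ is the inverse speed of the incoming
soliton at distance $y$ before its turning point. Equation (\ref{polar}) gives
\[
\delta r=2c_0\,\partial_XF(w_0),\qquad \delta\theta=c_0\,\partial_k^2F(w_0).
\]
These two functionals of $\delta U$ are independent if $\partial_y\tau(y,0)$ and
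$\partial_k^2\tau(y,0)$ are linearly independent functions of $y$.

At the turning point $S_x$ is fixed by the energy, so the deceleration there is
\[
\gamma(k)=\alpha\Delta|S_y|=\Delta\sqrt{\alpha^2(1-S_x^2)-k^2}.
\]
At time $t$ before turning, $y=\gamma t^2/2+O(t^3)$. Hence $\sqrt y\,\tau$ is a
smooth function of $(\sqrt y,k)$, equal to $(2\gamma)^{-1/2}$ at $y=0$. Moreover
$\partial_k^2\gamma^{-1/2}>0$ at $k=0$. As $y\to0$, therefore, $\partial_y\tau$
behaves as $y^{-3/2}$ and $\partial_k^2\tau$ as $y^{-1/2}$, both with nonzero
coefficients. They are independent, so there are two perturbations
$\delta U_{1,2}$ with independent responses $(\delta r,\delta\theta)$.

\step{Step 4: averaging.} Put $\zeta_0=\Phi^{-1}(W)$ and
$\zeta_i=\delta U_i/\Phi'(\zeta_0)$. For the potentials
$\Phi(\zeta_0+\lambda_1\zeta_1+\lambda_2\zeta_2)$ and $w=w_0$, the map
$\lambda\mapsto(r,\theta)$ is a local diffeomorphism at $\lambda=0$. Lemma 2 with
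$m=4$ gives an impurity family whose map is $C^1$-close to this one. For some
$\lambda$ it takes the value $(0,\pi/2)$ with an invertible Jacobian.

Let $\mathbf x$ be the list of impurity positions. We have shown that
$(\mathbf x,w)\mapsto(w,r,\theta)$ is a submersion at a point with image
$(w_0,0,\pi/2)$. The law of $\mathbf x$ has a positive constant density. By the
implicit function theorem, the image of $d\mathbf x\,dw$ is at least a constant
times $dw\,dr\,d\theta$ for $|w-w_0|,|r|,|\theta-\pi/2|<\epsilon$, with some
$\epsilon>0$.

Let $N$ be the disk of diameter $\epsilon$ about $w_0$, and put $B'=B\cap N$.
Writing $c_1,c_2$ for positive constants, we obtain
\begin{align*}
\EE|B\cap J^{-1}B|
&\ge c_1\!\int\! d\theta\!\int\! dw\!\int\! dr\,
1_{B'}(w)1_{B'}(w+r\mathbf e_\theta)\\
&=c_1\!\int\! d\theta\!\int\! dp\;l_\theta(p)^2\ \ge\ c_2|B'|^2 .
\end{align*}
Here $|\theta-\pi/2|<\epsilon$, and $l_\theta(p)$ is the length of the part of $B'$
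on the line with direction $\mathbf e_\theta$ and offset $p$. The last step is the
Cauchy-Schwarz inequality: $l_\theta$ vanishes outside an interval of length
$\epsilon$, and $\int l_\theta\,dp\propto|B'|$. $\square$

\step{Proof of Theorem 1(ii).} To apply Lemma 3 at a point $b$, we must keep the
arriving solitons away from $v=0$. Fix $x_0\in(b-1,b)$ close to $b$ and a small
$v_1>0$. Let $\mathcal G_b$ be the event that $[b-1,b]$ contains no $x_j$, and that
\[
Q(x)=U(x_0)-U(x)-\alpha\Delta(x-x_0)
\]
satisfies $Q'(x_0)>0$, $Q>0$ on $(x_0,b]$, and $Q(b)>v_1^2/2$.

These inequalities are open in $C^1$, and a steep drop from $U_+/2$ to $0$ just
before $b$ satisfies them. By the mirror form of Lemma 2, $\mathcal G_b$ has a
probability $p_0>0$. It depends only on the impurities in $(b-2,b]$.

On $\mathcal G_b$, a soliton that first reaches $x_0$ has $v\ge0$ and $\dot v>0$.
Equations (\ref{ode}) then give $v^2/2\ge Q(X)$ all the way to $b$. So the arrival
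set lies in $K=\{\Delta S_x\le2E-v_1^2\}$. Take $\ell$ and $c\le1/2$ from Lemma 3
for this $K$.

Put $\Lambda=\ell+2$, $T_0=1$, $T_n=T(0,n\Lambda)$ and $b=n\Lambda+2$. The event
$\mathcal G_b$ is independent of $T_n$. Condition on all impurities to the left of
$b$. This fixes the arrival set $B$ of $[0,b]$, with $|B|\le T_n$. On
$\mathcal G_b$, the potential beyond $b$ is independent of the conditioning.
Equations (\ref{key}) and (\ref{overlap}) then bound the conditional mean of
$T_{n+1}$ by
\[
|B|-c|B|^2\le T_n-cT_n^2 .
\]
Off $\mathcal G_b$ we use $T_{n+1}\le T_n$. Therefore
\begin{equation}
\EE T_{n+1}\le\EE T_n-p_0c\,(\EE T_n)^2 .
\end{equation}
It follows that $\EE T_n\le1/(1+p_0cn)$. This proves Eq.~(\ref{ohm}) with
$\ell_*=\Lambda/(p_0c)$.

Now let $A$ be the event in Eq.~(\ref{diff}). A trajectory in $A$ that starts in
$[0,L/2)$ must, before time $t$, begin a rightward crossing of $[L/2,L]$ or a
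leftward crossing of $[-L/2,0]$. Since $\mu$ is invariant, such initial states have
measure at most $t\,[T(L/2,L)+T(-L/2,0)]$. Averaging and using stationarity gives
$(L/2)Z\,\PP(A)\le4\ell_*t/L$, which is Eq.~(\ref{diff}). The Borel-Cantelli lemma
with $t=2^n$ and $L=n2^{n/2}$ gives the almost sure bound on $X(t)$.

Finally, Eq.~(\ref{ohm}) and monotonicity imply that almost surely $T(n,n+L)$ and
$T(n-L,n)$ tend to zero as $L\to\infty$, for every integer $n$. An orbit with
$|X|\to\infty$ leaves some integer point for the last time, so these orbits carry
no flux and have $\mu$-measure zero. By Hopf's theorem \cite{Hopf}, almost every
orbit of a flow with a locally finite invariant measure either escapes to infinity
or is recurrent. This proves recurrence. $\square$

\medskip
For fixed $t$ the classical orbit explores a bounded region. If $U$ is cut off
smoothly outside it, Eq.~(\ref{approx}) and Fatou's lemma show that
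Eq.~(\ref{diff}) also bounds the center of mass of the Gross-Pitaevskii soliton in
the limit $|g|\to\infty$.

\subsection{Delocalization by release of Zeeman energy}

The quench has $E=U(X_0)+\alpha^2/2$. By Eq.~(\ref{median}), the median of the
density never passes a barrier whose height above $U(X_0)$ exceeds
\begin{equation}
h_*=\frac{\alpha^2+\Delta}{2}
\label{hstar}
\end{equation}
by more than $C/\eta$. This value cannot be lowered.

\stat{Theorem 2.} \textit{Let $0<h<h_*$ and $h<U_+-U_-$. Almost every realization
of the potential (\ref{U}) has a positive density of minima from which the quenched
soliton passes a barrier of height greater than $h$. In a finite sample containing
such a minimum and its barrier, the solution of Eq.~(\ref{GP}) does the same for
all large $|g|$.}

\step{Proof.} Choose $u_0$ with $U_-<u_0<u_0+h<U_+$, and start with
$U=u_0+(x-X_0)^2$ near $X_0$. The soliton moves right and enters the range
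$I=(u_0,u_0+\epsilon)$. The cap of Lemma 1 is $\{\Delta S_x<\alpha^2\}$, so a
ripple with values in $I$ brings the spin to $S_x<-1+\epsilon$.

For small $\epsilon$ we now have $E-\Delta S_x/2>u_0+h$. Lower the control $v>0$
rapidly until $U$ slightly exceeds $u_0+h$, and raise it again. This produces a
barrier that the soliton passes.

The minimum and the passage persist under $C^2$-small changes of $U$. By Lemma 2
the pattern, preceded by an impurity-free gap, has positive probability. By the law
of large numbers it occurs with positive density. The last claim follows from
Eq.~(\ref{approx}). $\square$

\medskip
Reference \cite{Mardonov} predicts certain reflection at the height
$\alpha^2/2+\Delta^2/(8\alpha^2)$ for $\Delta<2\alpha^2$, and at $\Delta/2$
otherwise. Both values are smaller than $h_*$. For its parameters $\alpha=0.4$ and
$\Delta=0.1$, the prediction is $0.088$, whereas $h_*=0.13$. At weak field the true
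gain is linear in $\Delta$ rather than quadratic.

Counterexamples to that criterion exist among the finite Gaussian samples of
Ref.~\cite{Mardonov} itself. If a compactly supported distribution annihilates the
translates of a Gaussian $f'$ for an interval of shifts, it does so for all shifts
by analyticity, and its Fourier transform vanishes. So Lemma 2 also holds for
Gaussians. Its sums contain equally many impurities of each sign, as required
there.

\subsection{No cross-spin interaction, $\tilde g=0$}
\label{nocross}

Reference \cite{Mardonov} found that delocalization is suppressed at $\tilde g=0$.
Equation (\ref{square}) gives a bound for this case that holds for every $g<0$ and
at all times.

Let the populations be $n$ and $1-n$, and put $s=2\sqrt{n(1-n)}$. Apply
Eq.~(\ref{square}), after rescaling, to each component of $u$. The sum of the
kinetic and interaction energies is at least
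\[
-\frac{g^2}{24}\big[n^3+(1-n)^3\big]=-\frac{g^2}{24}+\frac{g^2s^2}{32}.
\]
The Zeeman energy is at least $-\Delta s/2$ by the Cauchy-Schwarz inequality. For
the quench, the total energy of $u$ is $-g^2/24+\alpha^2/2+\langle U\rangle_0$.
Hence
\begin{equation}
\langle U\rangle_t-\langle U\rangle_0
\le\frac{\alpha^2}{2}+\frac{\Delta s}{2}-\frac{g^2s^2}{32}
\le\frac{\alpha^2}{2}+\frac{2\Delta^2}{g^2}.
\end{equation}
The gain $\Delta/2$ in Eq.~(\ref{hstar}) is replaced by at most $2\Delta^2/g^2$,
which vanishes for a narrow soliton.

\section{Discussion and conclusions}

At $\Delta=0$ a narrow soliton is confined for $E<U_+$ and ballistic for $E>U_+$.
The Zeeman field opens a band $|E-U_+|<\Delta/2$ between these regimes. Inside it
no barrier is energetically impassable, yet the transmission obeys an Ohmic upper
bound and almost every trajectory is recurrent. The energy of the quench enters
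this band at
\begin{equation}
\Delta_c=\big|\alpha^2-2[U_+-U(X_0)]\big| .
\end{equation}
For a soliton that is free at zero field, $\Delta_c$ marks the end of ballistic
motion. For one that is trapped, it marks the end of confinement by energy
conservation. The two opposite roles of the field reported in Ref.~\cite{Mardonov}
thus have exact counterparts at the two edges of one band.

These results have definite limits. Theorem 1(ii) concerns almost every initial
state, so it covers preparations with an arbitrarily small continuous uncertainty
rather than one prescribed state. It takes $|g|\to\infty$ before $t\to\infty$, and
does not describe radiative losses at fixed $g$. It is also an upper bound: we do
not compute $\ell_*$, which our construction may greatly overestimate, nor prove
the trapping in a single well seen at large $\Delta$. Whether transport in the band
is actually diffusive, or slower, remains open.

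\begin{thebibliography}{99}
\bibitem{Lin} Y.-J. Lin, K. Jim\'enez-Garc\'ia, and I. B. Spielman,
Nature \textbf{471}, 83 (2011).
\bibitem{Achilleos} V. Achilleos, D. J. Frantzeskakis, P. G. Kevrekidis, and
D. E. Pelinovsky, Phys. Rev. Lett. \textbf{110}, 264101 (2013).
\bibitem{Xu} Y. Xu, Y. Zhang, and B. Wu, Phys. Rev. A \textbf{87}, 013614 (2013).
\bibitem{Wen} L. Wen \textit{et al.}, \textit{Motion of solitons in
one-dimensional spin-orbit-coupled Bose-Einstein condensates}, arXiv:1609.02164.
\bibitem{Mardonov} Sh. Mardonov, V. V. Konotop, B. A. Malomed, M. Modugno, and
E. Ya. Sherman, \textit{Spin-orbit coupled soliton in a random potential},
arXiv:1807.06794.
\bibitem{Rabi} Sh. Mardonov, M. Modugno, E. Ya. Sherman, and B. A. Malomed,
arXiv:1812.06671.
\bibitem{Kartashov} Y. V. Kartashov, V. V. Konotop, M. Modugno, and
E. Ya. Sherman, arXiv:1902.06113.
\bibitem{Sarkar} S. K. Sarkar, Sh. Mardonov, E. Ya. Sherman, and P. K. Mishra,
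arXiv:2611.24112.
\bibitem{Yue} Y. Yue, C. A. R. S\'a de Melo, and I. B. Spielman, arXiv:2007.01479.
\bibitem{Knauf} A. Knauf and C. Schumacher, \textit{Classical motion in random
potentials}, arXiv:1111.3559.
\bibitem{Cristadoro} G. Cristadoro, M. Lenci, and M. Seri, \textit{Recurrence for
quenched random Lorentz tubes}, arXiv:0909.3069.
\bibitem{Lefevere} R. Lefevere, \textit{Fick's law in a random lattice Lorentz
gas}, arXiv:1404.5694.
\bibitem{Webb} B. Webb and E. G. D. Cohen, arXiv:1507.07133.
\bibitem{Bronski} J. C. Bronski and R. L. Jerrard, Math. Res. Lett. \textbf{7},
329 (2000).
\bibitem{Frohlich} J. Fr\"ohlich, S. Gustafson, B. L. G. Jonsson, and I. M. Sigal,
Commun. Math. Phys. \textbf{250}, 613 (2004).
\bibitem{Jackiw} R. Jackiw and S.-Y. Pi, Phys. Rev. D \textbf{42}, 3500 (1990).
\bibitem{Cazenave} T. Cazenave, \textit{Semilinear Schr\"odinger Equations}
(AMS, Providence, 2003).
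\bibitem{Lobry} C. Lobry, SIAM J. Control \textbf{12}, 1 (1974).
\bibitem{Hormander} L. H\"ormander, \textit{The Analysis of Linear Partial
Differential Operators I} (Springer, Berlin, 1983), Theorem 4.3.3.
\bibitem{Hopf} E. Hopf, Math. Ann. \textbf{103}, 710 (1930).
\end{thebibliography}

\end{document}
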